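\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{mathptmx}
\usepackage{ntheorem}

\newcommand{\A}{{\cal A}}
\newcommand{\Ind}{{\hspace{0.3mm}{\rm I}\hspace{0.1mm}}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand\qed{\hfill\hbox{\rlap{$\sqcap$}$\sqcup$}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{nonumberplain}
\newtheorem{thmprime}{Theorem 1$'$}

\begin{document}

\title{A direct proof of hierarchical exchangeability\\ of pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panchenko proved that, if an asymptotic Gibbs measure satisfies the Ghirlanda-Guerra identities, then the spins inside its pure states form a hierarchically exchangeable array that is independent of the cluster weights. We prove this theorem in two short steps. First, the spins of $n$ replicas depend on the infinite array of discretized overlaps only through the overlaps among these $n$ replicas. Second, sampling from prescribed pure states is a change of density, and the density is a function of that array. Neither step requires computing a distribution.
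\end{abstract}
\vspace{0.5cm}
Key words: spin glasses, pure states, Ghirlanda-Guerra identities, exchangeability.\\
Mathematics Subject Classification (2020): 60K35, 60G09, 82B44

\section{Introduction}

A diluted spin glass model is a random Hamiltonian on $\{-1,+1\}^N$ made of order $N$ interactions, each involving a few randomly chosen spins. A typical example is the diluted $K$-spin model,
$$
H_N(\sigma)=\sum_{k\leq M} g_k\,\sigma_{i_{1,k}}\cdots\sigma_{i_{K,k}},
$$
with a Poisson number $M$ of terms, i.i.d. couplings $g_k$ and independent uniform indices $i_{j,k}$. According to the ansatz of M\'ezard and Parisi \cite{Mezard}, the Gibbs measure of such a model splits into pure states arranged on a tree, and the spins inside these states are generated symmetrically along the tree, independently of the weights. Panchenko \cite{HEPS} derived the symmetry and the independence from the Ghirlanda-Guerra identities \cite{GG}. His theorem, together with the representation of Austin and Panchenko \cite{AP}, was later used in the study of finite-RSB measures \cite{rRSB} and in his proof of the M\'ezard-Parisi formula \cite{MPnew}. A shorter proof of the theorem appeared recently in Appendix B of \cite{Potts}. The purpose of this note is to give a simpler one. We will compare the three arguments after stating the result, in the same generality as in \cite{HEPS}.

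We start with the framework of \cite{Pspins}. An \emph{asymptotic Gibbs measure} is a random probability measure $G$ on the set $H=\{\sigma\in L^2([0,1]) : |\sigma|\leq 1\}$. Given $G$, the \emph{replicas} $(\sigma^\ell)_{\ell\geq 1}$ are i.i.d. with distribution $G$. Let $(v_i)$ and $(x_{i,\ell})$ be i.i.d. uniform on $[0,1]$ and independent of $G$ and the replicas. The spins of the replica $\sigma^\ell$ are
\begin{equation}
S(\sigma^\ell)=\Bigl(2\Ind\Bigl(x_{i,\ell}\leq \frac{1+\sigma^\ell(v_i)}{2}\Bigr)-1\Bigr)_{i\geq 1},
\label{spins}
\end{equation}
and we set $S^n=(S(\sigma^\ell))_{\ell\leq n}$. The symbols $\p$ and $\e$ will refer to all the randomness at once, so our $\e$ is the $\e\langle\,\cdot\,\rangle$ of \cite{HEPS}. The \emph{overlaps} are the scalar products $R_{\ell,\ell'}=\sigma^\ell\cdot\sigma^{\ell'}$ in $L^2$. For $\ell\neq\ell'$ they can be recovered from the spins, because the law of large numbers gives, almost surely,
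\begin{equation}
R_{\ell,\ell'}=\lim_{m\to\infty}\frac1m\sum_{i\leq m}S(\sigma^\ell)_i\,S(\sigma^{\ell'})_i.
\label{overlap}
\end{equation}

Our only assumption on $G$ will be the \emph{Ghirlanda-Guerra identities}: for all $n\geq 2$, $j\leq n$ and bounded measurable $f$ and $\psi$,
\begin{equation}
n\,\e f(S^n)\psi(R_{j,n+1})=\e f(S^n)\,\e\psi(R_{1,2})+\sum_{\ell\leq n,\,\ell\neq j}\e f(S^n)\psi(R_{j,\ell}).
\label{GG}
\end{equation}
They are usually written for $j=1$, which is equivalent by the symmetry between replicas. Section 2 of \cite{HEPS} explains how a small perturbation of the Hamiltonian enforces them in diluted models.

The definition of pure states relies on three standard consequences of (\ref{GG}), all of which concern the overlaps alone. Let $\zeta$ be the distribution of $R_{1,2}$ and let $q^*$ be the largest point of its support. The first two hold for almost every $G$ and all $\sigma,\sigma',\sigma''$ in the support of $G$.
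\begin{enumerate}
\item[(i)] (Theorems 2.15 and 2.16 in \cite{SKmodel}) $\sigma\cdot\sigma=q^*$ and $\sigma\cdot\sigma'\in\supp\zeta\subseteq[0,q^*]$.
\item[(ii)] (\cite{PUltra}, or Theorem 2.14 in \cite{SKmodel}) $\sigma'\cdot\sigma''\geq\min(\sigma\cdot\sigma',\sigma\cdot\sigma'')$.
\end{enumerate}
Fix $r\geq 1$ and disjoint intervals $I_0,\ldots,I_r\subseteq[0,q^*]$, listed from left to right, that cover $\supp\zeta$ and satisfy $\zeta(I_p)>0$ for all $p$. Each endpoint may be included or not, and single points are allowed. Put $d(x)=p$ for $x\in I_p$. Then $d$ is nondecreasing and $d(q^*)=r$. By (i) and (ii), for each $0\leq p\leq r$,
\begin{equation}
\sigma\sim_p\sigma'\ \Longleftrightarrow\ d(\sigma\cdot\sigma')\geq p
\label{equiv}
\end{equation}
is an equivalence relation on the support of $G$. Its classes are the \emph{clusters of depth $p$}, and the \emph{weight} of a cluster is its $G$-measure. The third fact holds because the weights are distributed as in the Ruelle probability cascades \cite{Ruelle}.
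\begin{enumerate}
\item[(iii)] (Section 2.4 in \cite{SKmodel}) Almost surely, every cluster of depth $p<r$ and positive weight is, up to a $G$-null set, a union of infinitely many clusters of depth $p+1$ whose weights are positive and distinct.
\end{enumerate}

The clusters can therefore be labelled by the tree $\A=\{*\}\cup\Natural\cup\ldots\cup\Natural^r$. Let $H_*$ be the support of $G$ and, given a cluster $H_\alpha$ of depth less than $r$, let $H_{\alpha 1},H_{\alpha 2},\ldots$ be its subclusters in decreasing order of weight. Write
$$
V_\alpha=G(H_\alpha)\quad\mbox{and}\quad V=(V_\alpha)_{\alpha\in\A}.
$$
The \emph{pure states} are the clusters $H_\alpha$ with $\alpha\in\Natural^r$. For such $\alpha$, let $\alpha|_p$ consist of its first $p$ coordinates, with $\alpha|_0=*$, and let $\alpha\wedge\beta$ be the largest $p$ such that $\alpha|_p=\beta|_p$. By construction,
\begin{equation}
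d(\sigma\cdot\sigma')=\alpha\wedge\beta\quad\mbox{for }\ \sigma\in H_\alpha,\ \sigma'\in H_\beta,\ \alpha,\beta\in\Natural^r.
\label{wedge}
\end{equation}
Given $G$, let $\sigma^{\alpha k}$ for $(\alpha,k)\in\Natural^r\times\Natural$ be independent, with $\sigma^{\alpha k}$ drawn from $G_\alpha=G(\,\cdot\,\cap H_\alpha)/V_\alpha$. Define the spins $S(\sigma^{\alpha k})$ by the rule (\ref{spins}), keeping the same $(v_i)$ and using fresh uniform variables $x_{i,\alpha k}$. The spins inside the pure state $H_\alpha$ are collected in
$$
S_\alpha=\bigl(S(\sigma^{\alpha k})\bigr)_{k\geq 1}.
$$
Finally, let ${\cal H}$ be the set of bijections $\pi$ of $\Natural^r$ such that $\pi(\alpha)\wedge\pi(\beta)=\alpha\wedge\beta$ for all $\alpha,\beta$. Following \cite{AP}, an array $(X_\alpha)_{\alpha\in\Natural^r}$ is called \emph{hierarchically exchangeable} if $(X_{\pi(\alpha)})_{\alpha\in\Natural^r}$ has the same distribution for every $\pi\in{\cal H}$. The following is Theorem 1 in \cite{HEPS}.

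\begin{theorem}\label{Th1}
Under (\ref{GG}), the array $(S_\alpha)_{\alpha\in\Natural^r}$ is hierarchically exchangeable and independent of $V$.
\end{theorem}

Let $S_{\alpha,i}=(S(\sigma^{\alpha k})_i)_{k\geq 1}$. The distribution of this array is also invariant under permutations of $i$ so, as in \cite{HEPS}, Theorem 2 in \cite{AP} turns Theorem \ref{Th1} into a representation.

\begin{corollary}
Under (\ref{GG}), there is a measurable function $F$ such that the array $(S_{\alpha,i})$ has the same distribution as the array
$$
F\bigl((\omega_{\alpha|_p})_{0\leq p\leq r},(\omega^i_{\alpha|_p})_{0\leq p\leq r}\bigr),\quad \alpha\in\Natural^r,\ i\in\Natural,
$$
where all $\omega_\beta$ and $\omega_\beta^i$ are i.i.d. uniform on $[0,1]$.
\end{corollary}

Let us describe the earlier proofs. Both first show that, given the finite tree spanned by $n$ replicas, the spins $S^n$ are independent of the weights of the clusters around these replicas, and then pass to the clusters ranked by weight. In \cite{HEPS}, the first part uses the invariance principle of \cite{PUltra}, Lebesgue differentiation and the absolute continuity of cascade weights. The second part sums over all labelled sample trees and lets $n\to\infty$. In \cite{Potts}, the first part is replaced by an argument credited there to ChatGPT Astra. It carries the spins as a mark in the Ghirlanda-Guerra prediction rule for a new replica, and finds that the residual masses attached to the vertices of the sample tree have a Dirichlet distribution, independently of $S^n$ (Theorem B.1 there).

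Our proof has no sample trees or residual masses, and it computes neither the prediction rule nor the distribution of any weights. We condition on the whole infinite array of discretized overlaps, rather than on finitely many weights. That array determines the ranks of the clusters as well as their weights, so the passage to ranked clusters reduces to one change of density.

The underlying mechanism is not new. It is classical that (\ref{GG}) and ultrametricity determine the distribution of the overlaps one replica at a time; see \cite{BR} and Section 2.4 in \cite{SKmodel}. The observation that spins can be kept in the test function during this computation is used in Section 5 of \cite{HEPS}, to delete replicas, and in \cite{Potts}. Dividing by weights to remove a size bias is also a standard device. What we add is that a purely qualitative form of the first idea, combined with the second, already gives the whole theorem.

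\smallskip
The conditional independence of the spins and the overlap array is proved in Section \ref{Sec2}. The change of density is carried out in Section \ref{Sec3}.

\section{At the level of overlaps}\label{Sec2}

In this section we work only with the replicas $(\sigma^\ell)$ from $G$. Denote their discretized overlaps by
$$
D_{\ell,\ell'}=d(R_{\ell,\ell'}),\qquad D^n=(D_{\ell,\ell'})_{\ell,\ell'\leq n},\qquad D=(D_{\ell,\ell'})_{\ell,\ell'\geq 1}.
$$
The matrix $D^n$ takes finitely many values. Its diagonal entries equal $r$ so, by (\ref{overlap}), it is almost surely a function of $S^n$.

\begin{theorem}\label{Th2}
Under (\ref{GG}), for every $n\geq 2$ and every measurable set $A$,
$$
\p(S^n\in A\mid D)=\p(S^n\in A\mid D^n)\quad\mbox{almost surely.}
$$
\end{theorem}
\textbf{Proof.} Let $Y=\Ind(S^n\in A)-\p(S^n\in A\mid D^n)$, which is a bounded function of $S^n$. We will show by induction on $m\geq n$ that
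\begin{equation}
\e\, Y h(D^m)=0\quad\mbox{for all functions } h.
\label{induction}
\end{equation}
This says that $\e(Y\mid D^m)=0$, and martingale convergence then gives $\e(Y\mid D)=0$, which is the claim.

For $m=n$, (\ref{induction}) holds by the definition of $Y$. Suppose that it holds for some $m\geq n$. Take any $j\leq m$ and any functions $h$ and $\psi$. Since $Yh(D^m)$ is a bounded function of $S^m$, we can use it as the test function in (\ref{GG}), and
\begin{align}
m\,\e\, Yh(D^m)\psi(D_{j,m+1})
&=\e\, Yh(D^m)\ \e\psi(D_{1,2})\nonumber\\
&\quad+\sum_{\ell\leq m,\,\ell\neq j}\e\, Yh(D^m)\psi(D_{j,\ell})=0,
\label{step}
\end{align}
because every term on the right vanishes by (\ref{induction}).

It remains to see that the products $h(D^m)\psi(D_{j,m+1})$, $j\leq m$, span all functions of $D^{m+1}$. Since $\Ind(y=p)=\Ind(y\geq p)-\Ind(y\geq p+1)$ for integer $y$, every function of $D^{m+1}$ is a finite linear combination of the functions
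$$
h(D^m)\prod_{\ell\leq m}\Ind(D_{\ell,m+1}\geq p_\ell),\qquad p_1,\ldots,p_m\in\{0,\ldots,r\}.
$$
Choose $j$ such that $p_j$ is the largest of $p_1,\ldots,p_m$. Then
\begin{equation}
\prod_{\ell\leq m}\Ind(D_{\ell,m+1}\geq p_\ell)=\Ind(D_{j,m+1}\geq p_j)\prod_{\ell\leq m}\Ind(D_{\ell,j}\geq p_\ell).
\label{product}
\end{equation}
Indeed, both sides vanish if $D_{j,m+1}<p_j$. Otherwise, $\sigma^{m+1}\sim_{p_\ell}\sigma^j$ for every $\ell\leq m$, so the relations $\sigma^\ell\sim_{p_\ell}\sigma^{m+1}$ and $\sigma^\ell\sim_{p_\ell}\sigma^j$ are equivalent. The last product in (\ref{product}) is a function of $D^m$. Therefore, (\ref{step}) implies (\ref{induction}) for $m+1$.
\qed

\section{From overlaps to the pure states}\label{Sec3}

To use Theorem \ref{Th2}, we need to know that the weights and the labels of the pure states can be read from $D$. This is an elementary case of the familiar fact that the overlap array determines $G$ up to isometry (Lemma 1.7 in \cite{SKmodel}). By (iii), each replica $\sigma^\ell$ almost surely belongs to a unique pure state, whose label we denote by $\lambda_\ell\in\Natural^r$.

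\begin{lemma}\label{Lem1}
The labels $(\lambda_\ell)_{\ell\geq 1}$ and the weights $V$ are almost surely measurable functions of $D$.
\end{lemma}
\textbf{Proof.} By the law of large numbers, conditionally on $G$ and $\sigma^\ell$, the weight of the cluster of depth $p$ that contains $\sigma^\ell$ is
$$
W_{\ell,p}=\lim_{m\to\infty}\frac1m\sum_{k\leq m}\Ind(D_{k,\ell}\geq p).
$$
Every $H_\alpha$ has positive weight, so it almost surely contains a replica. Hence, for $1\leq p\leq r$ and $\beta=\lambda_\ell|_{p-1}$, the set of numbers $\{W_{k,p}: D_{k,\ell}\geq p-1\}$ is exactly $\{V_{\beta 1}>V_{\beta 2}>\ldots\}$. The $p$th coordinate of $\lambda_\ell$ is the rank of $W_{\ell,p}$ in this set, which is a measurable function of $D$. Finally, for $\alpha$ of depth $p$, we have $V_\alpha=W_{\ell,p}$ for the first $\ell$ such that $\lambda_\ell|_p=\alpha$.
\qed

\medskip
We can now identify the finite-dimensional distributions in Theorem \ref{Th1}. The same formula, for regular subtrees of $\A$, concludes the proof in \cite{HEPS}.

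\begin{thmprime}
Let $n\geq 2$ and let $(\alpha_1,k_1),\ldots,(\alpha_n,k_n)$ be distinct elements of $\Natural^r\times\Natural$. Set
$$
X=\bigl(S(\sigma^{\alpha_\ell k_\ell})\bigr)_{\ell\leq n}\quad\mbox{and}\quad Q=(\alpha_\ell\wedge\alpha_{\ell'})_{\ell,\ell'\leq n}.
$$
Under (\ref{GG}), $\p(D^n=Q)>0$ and, for all measurable sets $A$ and $B$,
\begin{equation}
\p(X\in A,\,V\in B)=\p(S^n\in A\mid D^n=Q)\ \p(V\in B).
\label{formula}
\end{equation}
\end{thmprime}
\textbf{Proof.} Given $G$, the vector $(\sigma^{\alpha_\ell k_\ell})_{\ell\leq n}$ has distribution $G_{\alpha_1}\otimes\cdots\otimes G_{\alpha_n}$. The density of this measure with respect to $G^{\otimes n}$, evaluated at $(\sigma^1,\ldots,\sigma^n)$, is
$$
\rho=\prod_{\ell\leq n}\frac{\Ind(\lambda_\ell=\alpha_\ell)}{V_{\alpha_\ell}}.
$$
The spins $X$ and $S^n$ are produced from the respective replicas by the same rule (\ref{spins}), using uniform variables independent of $G$ and of these replicas. Therefore,
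\begin{equation}
\p(X\in A\mid G)=\e\bigl(\rho\,\Ind(S^n\in A)\mid G\bigr)\quad\mbox{and}\quad \e(\rho\mid G)=1.
\label{density}
\end{equation}
By (\ref{wedge}), $\rho$ vanishes outside the event $\{D^n=Q\}$, so this event has positive probability. The random variable $\rho\,\Ind(V\in B)$ is nonnegative and, by Lemma \ref{Lem1}, it is a function of $D$. Using (\ref{density}) and the fact that $V$ is a function of $G$, and then Theorem \ref{Th2}, we get
\begin{align*}
\p(X\in A,\,V\in B)
&=\e\bigl[\rho\,\Ind(V\in B)\,\Ind(S^n\in A)\bigr]\\
&=\e\bigl[\rho\,\Ind(V\in B)\,\p(S^n\in A\mid D^n)\bigr]\\
&=\p(S^n\in A\mid D^n=Q)\ \e\bigl[\rho\,\Ind(V\in B)\bigr].
\end{align*}
The last expectation equals $\p(V\in B)$, by the second equation in (\ref{density}).
\qed

\medskip
\noindent
\textbf{Proof of Theorem \ref{Th1}.} By (\ref{formula}), every finite subfamily of $(S(\sigma^{\alpha k}))_{\alpha,k}$ is independent of $V$, and hence so is the whole family. For $\pi\in{\cal H}$, the pairs $(\pi(\alpha_\ell),k_\ell)$ are again distinct and give the same matrix $Q$. By (\ref{formula}), the arrays $(S_{\pi(\alpha)})$ and $(S_\alpha)$ have the same finite-dimensional distributions, so they are equal in distribution.
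\qed

\medskip
\noindent
\textbf{Remark.} The particular form of (\ref{spins}) played no role. The same proof applies to any marks that are a fixed measurable function of the replica, of independent randomness shared by all replicas, and of i.i.d. randomness private to each replica, provided that (\ref{GG}) holds for functions of the first $n$ marks and $D^n$. In particular, it covers the finite spin alphabets considered in \cite{Potts}.

\end{document}
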